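\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PL}{\mathbf{A}}
\newcommand{\PU}{\mathbf{K}}
\newcommand{\PO}{\mathbf{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tup}{{\vartriangle}}
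\newcommand{\tdn}{{\triangledown}}
\newcommand{\bx}{{\boxtimes}}

\begin{document}

\title[Commutativity of the powerspace constructions]{A short proof of the commutativity of the powerspace constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~de Brecht and T.~Kawai proved that the upper and lower powerspaces commute exactly on the consonant spaces, hence on all quasi-Polish spaces, and that on quasi-Polish spaces the open set lattice construction interchanges the two powerspaces. We give short, self-contained proofs of these results. They rest on one bijection between families of open sets and families of closed sets, together with Alexander's subbase theorem and K\"onig's lemma. The two interchange theorems are obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Three spaces of subsets are attached to a topological space $X$. Its closed sets form the \emph{lower powerspace} $\PL(X)$, its compact saturated sets form the \emph{upper powerspace} $\PU(X)$, and its open sets form a lattice $\PO(X)$, which carries the Scott topology.

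The two powerspaces model two kinds of non-determinism, and it is natural to ask whether the order in which they are applied matters. For locales it does not~\cite{JV91}, and the composite can be described as a double exponential~\cite{VT04}. For spaces, M.~de Brecht and T.~Kawai~\cite{dBK19} showed that the canonical map $\PL(\PU(X))\to\PU(\PL(X))$ is a homeomorphism if and only if $X$ is consonant. This covers all quasi-Polish spaces, for which they obtained three further homeomorphisms. In this paper we prove all four (see Table~\ref{tab:summary}) starting from the definitions.

Section~\ref{sec:transversals} studies the operation that sends a family of open sets to the family of closed sets meeting all of its members. On upper sets it is a bijection, and it turns Scott-openness into compactness. The latter fact is known: see Theorem~6.10 of~\cite{dBK19}, and Lemma~3.1 of~\cite{XJ26} for arbitrary complete lattices. We apply the bijection to \emph{all} upper sets. In this way the maps $\phi,\psi,\gamma,\delta$ of~\cite{dBK19} become restrictions of a single map and its inverse, and the maps $\sigma,\tau$ are computed from it.

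In Section~\ref{sec:commutativity} we deduce the commutativity theorem (Theorems~6.13 and~6.14 of~\cite{dBK19}). No cycle of implications is needed, because each condition in the theorem translates into the definition of consonance. The ingredients here are those of~\cite{dBK19}, and the gain is one of economy. J.~Goubault-Larrecq~\cite{GL22} has also given a simplified exposition of the original proof. We have seen only a summary of it, so we claim no priority for the arrangement of this section.

In Section~\ref{sec:qp} we show that every finite sum of copies of a quasi-Polish space is consonant. Consonance of quasi-Polish spaces is due to M.~de Brecht, M.~Schr\"oder and V.~Selivanov~\cite{dBSS16}, and is quoted without proof in~\cite{dBK19}. The statement about sums follows from more general results in~\cite{GL17,dBGJL19}. Our proof goes directly from a complete quasi-metric to the required compact set, with no representation by domains or Polish spaces. It uses a finitely branching tree, as does the proof of the Wilker property in Section~7 of~\cite{dBK19}.

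The largest savings come in Sections~\ref{sec:AO} and~\ref{sec:KO}, on the homeomorphisms $\PL(\PO(X))\cong\PO(\PU(X))$ and $\PU(\PO(X))\cong\PO(\PL(X))$ (Theorems~8.4 and~9.5 of~\cite{dBK19}). The original proofs need to know that $\PL(X)$ and $\PU(X)$ are quasi-Polish, that quasi-Polish spaces have the Wilker property, and that $\PU(X)$ is consequently co-consonant. We use none of these results, and we do not reprove the first two. Instead we pull a Scott-open set back to a finite power of $\PO(X)$ and apply Section~\ref{sec:qp} there. This device comes from Y.~Chen, H.~Kou and Z.~Lyu~\cite{CKL22}, who gave a sufficient condition for $\PL(X)$ to be consonant (our Lemma~\ref{lem:Acons} is a form of their Theorem~5.2). Z.~He and B.~Zhao~\cite{HZ22} applied it to $\PU(X)$ for co-consonant $X$, a hypothesis that quasi-Polish spaces can fail and that we do not need.

\begin{table}[ht]
\begin{tabular}{llll}
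\toprule
Homeomorphism & Maps & Hypothesis on $X$ & Theorem\\
\midrule
$\PL(\PU(X))\cong\PU(\PL(X))$ & $\sigma,\tau$ & consonant (also necessary) & \ref{thm:main}\\
$\PU(\PL(X))\cong\PO(\PO(X))$ & $\phi,\psi$ & countably based & \ref{thm:OO}\\
$\PL(\PO(X))\cong\PO(\PU(X))$ & $\alpha,\beta$ & $\odot$-consonant & \ref{thm:AO}\\
$\PU(\PO(X))\cong\PO(\PL(X))$ & $\gamma,\delta$ & $\odot$-consonant, countably based & \ref{thm:KO}\\
\bottomrule
\end{tabular}
\medskip
\caption{The four homeomorphisms. Quasi-Polish spaces satisfy every hypothesis, by Corollary~\ref{cor:qp}.}\label{tab:summary}
\end{table}

\section{Preliminaries}

No separation axioms are assumed, and both powerspaces contain the empty set. A set is \emph{saturated} if it is an intersection of open sets, or equivalently an upper set for the specialization preorder. For $U\in\PO(X)$ let
\[\Diamond U=\{A\in\PL(X)\mid A\cap U\neq\emptyset\},\qquad \Box U=\{K\in\PU(X)\mid K\subseteq U\}.\]
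The sets $\Diamond U$ are a subbasis for $\PL(X)$, and the sets $\Box U$ are a basis for $\PU(X)$. Both spaces are $T_0$. The specialization order of $\PL(X)$ and of $\PO(X)$ is inclusion, and that of $\PU(X)$ is reverse inclusion.

The operator $\Diamond$ preserves all unions, and $\Box$ preserves directed unions and finite intersections. So for any basis $\calB$ of $X$, the sets $\Diamond B$ with $B\in\calB$ are a subbasis for $\PL(X)$. If $\calB$ is closed under finite unions, then the sets $\Box B$ are a basis for $\PU(X)$. We will also use the fact that a map from a $T_0$-space is an embedding as soon as it pulls some subbasis back to a subbasis.

An upper set $\calH\subseteq\PO(X)$ is \emph{Scott-open} if every family of open sets whose union is in $\calH$ has a finite subfamily whose union is in $\calH$. Examples are
\[\tdn K=\{U\in\PO(X)\mid K\subseteq U\},\qquad \tup A=\{U\in\PO(X)\mid A\cap U\neq\emptyset\}\]
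for $K\in\PU(X)$ and $A\in\PL(X)$. The space $X$ is \emph{consonant}~\cite{DGL95} if every Scott-open subset of $\PO(X)$ is a union of sets $\tdn K$.

A continuous map $f$ acts by $\PL(f)(A)=\overline{f(A)}$, $\PU(f)(K)=\up f(K)$ and $\PO(f)(U)=f^{-1}(U)$. Thus $\PL(f)^{-1}(\Diamond U)=\Diamond f^{-1}(U)$ and $\PU(f)^{-1}(\Box U)=\Box f^{-1}(U)$.

We quote only two theorems. \emph{Alexander's subbase theorem} says that a set is compact if each of its covers by members of a fixed subbasis has a finite subcover. \emph{K\"onig's lemma} says that a finitely branching rooted tree with nodes at every finite level has an infinite branch.

\section{Transversals}\label{sec:transversals}

Throughout this section $X$ is an arbitrary space.

\begin{defi}
For $\calS\subseteq\PO(X)$ and $\calT\subseteq\PL(X)$ put
\[\calS^\sharp=\bigcap_{U\in\calS}\Diamond U,\qquad \calT^\flat=\{U\in\PO(X)\mid \calT\subseteq\Diamond U\}.\]
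\end{defi}

\begin{lem}\label{lem:bijection}
The maps $\sharp$ and $\flat$ are mutually inverse, inclusion-reversing bijections between the upper sets of $\PO(X)$ and the upper sets of $\PL(X)$. In particular, if $\calS$ is an upper set then
\begin{equation}\label{eq:key}
\calS^\sharp\subseteq\Diamond U\iff U\in\calS.
\end{equation}
\end{lem}
\begin{proof}
Both maps reverse inclusion and produce upper sets. A closed set $A$ misses some member of an upper set $\calS$ exactly when $X\setminus A\in\calS$, and likewise with open and closed sets interchanged. So on upper sets
\[\calS^\sharp=\{A\mid X\setminus A\notin\calS\},\qquad \calT^\flat=\{U\mid X\setminus U\notin\calT\},\]
and these operations undo each other. Formula~\eqref{eq:key} restates $\calS^{\sharp\flat}=\calS$.
\end{proof}

\begin{lem}\label{lem:compact}
An upper set $\calS\subseteq\PO(X)$ is Scott-open if and only if $\calS^\sharp$ is compact. Hence each member of $\PU(\PL(X))$ is $\calH^\sharp$ for a unique Scott-open $\calH$.
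\end{lem}
\begin{proof}
By~\eqref{eq:key}, a family $(\Diamond U_i)_i$ covers $\calS^\sharp$ if and only if $\bigcup_iU_i\in\calS$. So $\calS$ is Scott-open if and only if every subbasic cover of $\calS^\sharp$ has a finite subcover. Now apply Alexander's theorem.
\end{proof}

\begin{lem}\label{lem:basis}
The sets $\calF^\sharp$, for finite $\calF\subseteq\PO(X)$, form a basis for $\PL(X)$ that is closed under finite unions. Hence the sets $\Box\Diamond U$ form a subbasis for $\PU(\PL(X))$.
\end{lem}
\begin{proof}
They form a basis by definition. Moreover $\{\emptyset\}^\sharp=\emptyset$ and $\calF^\sharp\cup\calG^\sharp=\{U\cup V\mid U\in\calF,\ V\in\calG\}^\sharp$. For the last claim, note that $\Box(\calF^\sharp)=\bigcap_{U\in\calF}\Box\Diamond U$.
\end{proof}

\section{Commutativity and consonance}\label{sec:commutativity}

\begin{defi}
For $\calA\in\PL(\PU(X))$ and $\calK\in\PU(\PL(X))$ put
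\begin{align*}
\sigma(\calA)&=\{A\in\PL(X)\mid A\text{ meets every }K\in\calA\},\\
\tau(\calK)&=\{K\in\PU(X)\mid K\text{ meets every }A\in\calK\}.
\end{align*}
\end{defi}

The set $\tau(\calK)$ is closed, since its complement is $\bigcup_{A\in\calK}\Box(X\setminus A)$.

\begin{thm}\label{thm:main}
For every space $X$, the map $\sigma$ embeds $\PL(\PU(X))$ into $\PU(\PL(X))$, with $\sigma^{-1}(\Box\Diamond U)=\Diamond\Box U$. The following are equivalent:
\begin{enumerate}
\item $X$ is consonant,
\item $\sigma$ is a bijection,
\item $\tau^{-1}(\Diamond\Box U)=\Box\Diamond U$ for every $U\in\PO(X)$.
\end{enumerate}
When they hold, $\sigma$ is a homeomorphism with inverse $\tau$.
\end{thm}
\begin{proof}
For any $\calA\subseteq\PU(X)$, consider the Scott-open set
\[\calH_\calA=\bigcup_{K\in\calA}\tdn K=\{U\mid \calA\cap\Box U\neq\emptyset\}.\]
It does not change when $\calA$ is replaced by its closure. Since $(\tdn K)^\sharp$ consists of the closed sets meeting $K$, we have, for closed $\calA$ and Scott-open $\calH$,
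\[\sigma(\calA)=(\calH_\calA)^\sharp,\qquad \tau(\calH^\sharp)=\{K\mid\calH^\sharp\subseteq(\tdn K)^\sharp\}=\{K\mid\tdn K\subseteq\calH\}.\]

By Lemma~\ref{lem:compact}, $\sigma(\calA)\in\PU(\PL(X))$. By~\eqref{eq:key},
\[\sigma(\calA)\in\Box\Diamond U\iff U\in\calH_\calA\iff\calA\in\Diamond\Box U.\]
So $\sigma$ pulls a subbasis (Lemma~\ref{lem:basis}) back to a subbasis, and is an embedding.

Now write the members of $\PU(\PL(X))$ as $\calH^\sharp$ with $\calH$ Scott-open. Condition~(2) says that every $\calH$ has the form $\calH_\calA$. Condition~(3) says that $U\in\calH$ if and only if $U\in\tdn K\subseteq\calH$ for some $K$. Each of these is the definition of consonance. Finally, under~(3) the points $\tau(\sigma(\calA))$ and $\calA$ lie in the same sets $\Diamond\Box U$, so they are equal.
\end{proof}

Lemmas~\ref{lem:bijection} and~\ref{lem:compact} also show that $\flat$ and $\sharp$ restrict to mutually inverse order isomorphisms
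\[\phi\colon\PU(\PL(X))\to\PO(\PO(X)),\qquad\psi\colon\PO(\PO(X))\to\PU(\PL(X)).\]
They match $\Box\Diamond U$ with the Scott-open set $\bx U=\{\calH\in\PO(\PO(X))\mid U\in\calH\}$. The next proof adapts that of Proposition~4.1 of~\cite{dBK19}, where the idea is credited to M.~Schr\"oder.

\begin{thm}\label{thm:OO}
If $X$ is countably based, then the sets $\bx U$ form a subbasis for $\PO(\PO(X))$. Hence $\phi$ is a homeomorphism with inverse $\psi$.
\end{thm}
\begin{proof}
Let $\calH\in\frakU$, where $\frakU\subseteq\PO(\PO(X))$ is Scott-open. If $\calH=\emptyset$ then $\frakU$ is the whole space, so assume otherwise. Fix a countable basis for $X$ closed under finite unions, and list its members that lie in $\calH$ as $B_0,B_1,\dots$, allowing repetitions. Every member of $\calH$ contains some $B_k$.

We claim that $\bx B_0\cap\dots\cap\bx B_n\subseteq\frakU$ for some $n$. If not, choose Scott-open sets $\calH_n\notin\frakU$ with $B_0,\dots,B_n\in\calH_n$, and put $\calG_n=\calH\cap\bigcap_{m\geq n}\calH_m$. Each member of $\calH$ lies in all but finitely many $\calH_m$. Hence the $\calG_n$ increase to $\calH$. They are also Scott-open: if a directed union lies in $\calG_n$, then one of its terms lies in $\calH$, and a later term lies in the finitely many remaining $\calH_m$ with $m\ge n$ as well. So some $\calG_n$ is in $\frakU$, and then $\calH_n\in\frakU$, a contradiction.
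\end{proof}

Both $\sigma$ and $\phi$ are natural. Given a continuous $f\colon X\to Y$, the two composites in the naturality square for $\sigma$ pull $\Box\Diamond U$ back to $\Diamond\Box f^{-1}(U)$. Those for $\phi$ pull $\bx U$ back to $\Box\Diamond f^{-1}(U)$. In each case these sets separate the points of the codomain, so the square commutes.

\section{Quasi-Polish spaces}\label{sec:qp}

A quasi-metric $d$ induces the topology generated by the balls $B(x,r)=\{y\mid d(x,y)<r\}$. A sequence $(x_k)$ is \emph{Cauchy} if for every $\varepsilon>0$ we have $d(x_k,x_l)<\varepsilon$ whenever $l\geq k$ and $k$ is large enough. The quasi-metric is \emph{Smyth-complete} if every Cauchy sequence has a limit $z$ with $d(x_k,z)\to0$ and $d(z,x_k)\to0$. A space is \emph{quasi-Polish}~\cite{dB13} if it has a countable basis and admits a compatible Smyth-complete quasi-metric.

\begin{thm}\label{thm:consonant}
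Every Smyth-complete quasi-metric space $X$ is consonant.
\end{thm}
\begin{proof}
By a \emph{formal ball} we mean a pair $b=(x,r)$ with $x\in X$ and $r>0$, and we write $[b]=B(x,r)$. Put $(y,s)\prec(x,r)$ if $d(x,y)+2s\leq r$. This implies $s\leq r/2$ and $B(y,s)\subseteq B(x,r-s)$. Note also that $[b]=\bigcup_{c\prec b}[c]$.

Consider a chain $b_0\succ b_1\succ\cdots$ with $b_k=(x_k,r_k)$. For $l>k$ we have $x_l\in[b_{k+1}]\subseteq B(x_k,r_k-r_{k+1})$. As $r_k\to0$, the centers form a Cauchy sequence. Its limit $z$ satisfies $d(x_k,z)\leq r_k-r_{k+1}<r_k$, and $[b_k]\subseteq B(z,d(z,x_k)+r_k)$. So the sets $[b_k]$ form a neighborhood basis at $z$.

Now let $\calH\subseteq\PO(X)$ be Scott-open and $U\in\calH$. Scott-openness lets us choose, recursively, finite sets $F_k$ of formal balls such that $U_k=\bigcup_{b\in F_k}[b]$ is in $\calH$, $U_0\subseteq U$, and each member of $F_{k+1}$ is $\prec$ some member of $F_k$. Let $K=\bigcap_kU_k$, a saturated subset of $U$.

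Given an open cover $\calC$ of $K$, call $b$ \emph{bad} if no member of $\calC$ contains $[b]$. If $c\prec b$ and $c$ is bad, then so is $b$. So if every $F_k$ had a bad member, K\"onig's lemma would give a chain $b_0\succ b_1\succ\cdots$ of bad balls with $b_k\in F_k$. Its limit $z$ would lie in $K$, hence in a member of $\calC$, and that member would contain some $[b_k]$. This is absurd.

Thus some $F_k$ has no bad member, and finitely many members of $\calC$ cover $U_k$. Therefore $K$ is compact. Taking $\calC=\{V\}$ shows that every open $V\supseteq K$ contains some $U_k$, and so belongs to $\calH$. Hence $U\in\tdn K\subseteq\calH$.
\end{proof}

\begin{defi}[J.~Goubault-Larrecq~\cite{GL17}]
A space $X$ is \emph{$\odot$-consonant} if the topological sum of $n$ copies of $X$ is consonant for every finite $n$.
\end{defi}

The open set lattice of this sum is $\PO(X)^n$, and its compact saturated sets are the $n$-tuples of members of $\PU(X)$. So $\odot$-consonance says:
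\begin{itemize}
\item[$(\odot)$] if $(U_1,\dots,U_n)$ lies in a Scott-open subset $\calG$ of the lattice $\PO(X)^n$, then there are $K_i\in\Box U_i$ with $\tdn K_1\times\dots\times\tdn K_n\subseteq\calG$.
\end{itemize}

\begin{cor}\label{cor:qp}
Every quasi-Polish space $X$ is $\odot$-consonant. In particular, $\PL(\PU(X))$, $\PU(\PL(X))$ and $\PO(\PO(X))$ are naturally homeomorphic.
\end{cor}
\begin{proof}
On a finite sum of copies of $X$, use the distance $\min(d,1)$ within each copy and $1$ between different copies. A Cauchy sequence eventually stays in one copy, so this quasi-metric is Smyth-complete. Apply Theorems~\ref{thm:consonant}, \ref{thm:main} and~\ref{thm:OO}.
\end{proof}

\section{$\PL(\PO(X))$ is homeomorphic to $\PO(\PU(X))$}\label{sec:AO}

\begin{defi}
For $\frakA\in\PL(\PO(X))$ and $\calU\in\PO(\PU(X))$ put
\[\alpha(\frakA)=\bigcup_{U\in\frakA}\Box U,\qquad\beta(\calU)=\{U\in\PO(X)\mid\Box U\subseteq\calU\}.\]
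\end{defi}

\begin{lem}\label{lem:pointwise}
If $X$ is $\odot$-consonant, then the sets $\{\calU\mid K\in\calU\}$, for $K\in\PU(X)$, form a subbasis for $\PO(\PU(X))$.
\end{lem}
\begin{proof}
These sets are Scott-open. Let $\calU\in\frakU$, where $\frakU\subseteq\PO(\PU(X))$ is Scott-open. Some finite union $\Box U_1\cup\dots\cup\Box U_n\subseteq\calU$ is in $\frakU$. The map $(V_1,\dots,V_n)\mapsto\bigcup_i\Box V_i$ preserves directed joins. So $(\odot)$ gives $K_i\in\Box U_i\subseteq\calU$ such that $\bigcup_i\Box V_i\in\frakU$ whenever $K_i\subseteq V_i$ for all $i$. If an open $\calV\subseteq\PU(X)$ contains every $K_i$, we can choose $V_i$ with $K_i\in\Box V_i\subseteq\calV$, and so $\calV\in\frakU$.
\end{proof}

\begin{thm}\label{thm:AO}
If $X$ is $\odot$-consonant, in particular if $X$ is quasi-Polish, then $\alpha\colon\PL(\PO(X))\to\PO(\PU(X))$ is a homeomorphism with inverse $\beta$.
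\end{thm}
\begin{proof}
We have $K\in\alpha(\frakA)$ if and only if $\frakA\in\Diamond\tdn K$. By consonance the sets $\Diamond\tdn K$ form a subbasis for $\PL(\PO(X))$, so $\alpha$ is an embedding by Lemma~\ref{lem:pointwise}. The set $\beta(\calU)$ is Scott-closed because $\Box$ preserves directed unions, and $\alpha(\beta(\calU))=\calU$ because the sets $\Box U$ form a basis.
\end{proof}

The map $\alpha$ is natural. For continuous $f\colon X\to Y$ and $\frakA\in\PL(\PO(Y))$, both $\alpha(\PL(\PO(f))(\frakA))$ and $\PO(\PU(f))(\alpha(\frakA))$ consist of those $K\in\PU(X)$ with $f(K)\subseteq U$ for some $U\in\frakA$.

\section{$\PU(\PO(X))$ is homeomorphic to $\PO(\PL(X))$}\label{sec:KO}

\begin{defi}
For $\frakK\in\PU(\PO(X))$ and $\calU\in\PO(\PL(X))$ put $\gamma(\frakK)=\frakK^\sharp$ and $\delta(\calU)=\calU^\flat$.
\end{defi}

\begin{lem}\label{lem:finite}
If $\calH\subseteq\PO(X)$ is Scott-open and $\calU\subseteq\PL(X)$ is an open set containing $\calH^\sharp$, then $\calF^\sharp\subseteq\calU$ for some finite $\calF\subseteq\calH$.
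\end{lem}
\begin{proof}
Lemmas~\ref{lem:compact} and~\ref{lem:basis} give a finite $\calF$ with $\calH^\sharp\subseteq\calF^\sharp\subseteq\calU$. By~\eqref{eq:key}, the first inclusion means $\calF\subseteq\calH$.
\end{proof}

The following is Lemma~\ref{lem:compact} with the roles of open and compact sets exchanged. T.~Kawai~\cite{K17} proved a point-free duality of this kind for continuous lattices.

\begin{prop}\label{prop:dual}
Let $X$ be countably based. An upper set $\calS\subseteq\PO(X)$ is compact if and only if $\calS^\sharp$ is open.
\end{prop}
\begin{proof}
Suppose $\calS^\sharp$ is open, and let $\calH$ be the union of a Scott-open cover of $\calS$. Then $\calH^\sharp\subseteq\calS^\sharp$, so Lemma~\ref{lem:finite} gives a finite $\calF\subseteq\calH$ with $(\up\calF)^\sharp=\calF^\sharp\subseteq\calS^\sharp$. Hence $\calS\subseteq\up\calF$, and any finite subfamily covering $\calF$ covers $\calS$.

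Suppose $\calS$ is compact. The map $A\mapsto\tup A$ from $\PL(X)$ to $\PO(\PO(X))$ pulls $\bx U$ back to $\Diamond U$, so it is continuous by Theorem~\ref{thm:OO}. The set $\calS^\sharp$ is the preimage under this map of the Scott-open set $\{\calH\mid\calS\subseteq\calH\}$.
\end{proof}

\begin{lem}[cf.~\cite{CKL22}]\label{lem:Acons}
If $X$ is $\odot$-consonant, then $\PL(X)$ is consonant.
\end{lem}
\begin{proof}
Let $\calU\in\frakU$, where $\frakU\subseteq\PO(\PL(X))$ is Scott-open. By Lemma~\ref{lem:basis}, some set $\Diamond U_1\cap\dots\cap\Diamond U_n\subseteq\calU$ is in $\frakU$. The map $(V_1,\dots,V_n)\mapsto\bigcap_i\Diamond V_i$ preserves directed joins. So $(\odot)$ gives $K_i\in\Box U_i$ such that $\bigcap_i\Diamond V_i\in\frakU$ whenever $K_i\subseteq V_i$ for all $i$.

Put $\calH=\bigcup_i\tdn K_i$. Then $\calH^\sharp\in\PU(\PL(X))$, and $\calH^\sharp\subseteq\calU$ because each $U_i$ is in $\calH$. Given an open $\calV\supseteq\calH^\sharp$, take a finite $\calF\subseteq\calH$ with $\calF^\sharp\subseteq\calV$. Let $V_i$ be the intersection of the members of $\calF$ that contain $K_i$ (or $X$ if there are none). Every member of $\calF$ contains some $V_i$, so $\bigcap_i\Diamond V_i\subseteq\calF^\sharp\subseteq\calV$ and $\calV\in\frakU$. Thus $\calU\in\tdn(\calH^\sharp)\subseteq\frakU$.
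\end{proof}

\begin{thm}\label{thm:KO}
If $X$ is countably based and $\odot$-consonant, in particular if $X$ is quasi-Polish, then $\gamma\colon\PU(\PO(X))\to\PO(\PL(X))$ is a homeomorphism with inverse $\delta$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:bijection} and Proposition~\ref{prop:dual}, $\gamma$ is a bijection with inverse $\delta$. Since $\frakK\subseteq\calH$ if and only if $\calH^\sharp\subseteq\frakK^\sharp$, it carries the basic open set $\Box\calH$ onto $\tdn(\calH^\sharp)$. By Lemmas~\ref{lem:compact} and~\ref{lem:Acons}, these sets form a basis for $\PO(\PL(X))$.
\end{proof}

The map $\gamma$ is natural too. For continuous $f\colon X\to Y$ and $\frakK\in\PU(\PO(Y))$, both $\gamma(\PU(\PO(f))(\frakK))$ and $\PO(\PL(f))(\gamma(\frakK))$ consist of those $A\in\PL(X)$ such that $f(A)$ meets every $U\in\frakK$.

\end{document}
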